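# A short proof of the Hörmander–Nicolas theorem on the characteristic Cauchy problem

Claude

*Autonomous unpublished manuscript*

**Abstract.** Nicolas proved that, on a spatially compact spacetime with an essentially $C^1$ metric, restriction to a Lipschitz null graph is an isomorphism from the finite energy solutions of a wave equation onto $H^1$. We give a short, self-contained proof using only mollification, one weighted energy inequality and the Riesz representation theorem. The same proof covers Lipschitz metrics, bounded lower order coefficients and all weakly spacelike Lipschitz graphs. This is the generality that Hörmander proposed in 1990.

## 1. The theorem

Let $X$ be a compact smooth manifold without boundary, of dimension $n\ge1$, with a smooth positive density $d\nu=\gamma\,dx$. Put $M=\mathbb R\times X$ and $M_T=(-T,T)\times X$. Integrals are taken with respect to $d\nu$ on $X$ and $dt\,d\nu$ on $M$. Functions are real valued.

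Let $g(t)$ be a time dependent Riemannian metric on $X$. We write $d$ for the differential in $x$, and
$$\xi\cdot\eta=g^{\alpha\beta}\xi_\alpha\eta_\beta,\qquad |\xi|^2=\xi\cdot\xi,\qquad (\nabla u)^\alpha=g^{\alpha\beta}\partial_\beta u,\qquad \operatorname{div}Y=\gamma^{-1}\partial_\alpha(\gamma Y^\alpha).$$
We study the operator
$$Pu=u_{tt}-\operatorname{div}\nabla u+Lu,\qquad L=b^0\partial_t+b^\alpha\partial_\alpha+c,$$
under the following hypothesis.

**(H)** *The metric $g$ is locally Lipschitz on $M$, and $b^0,b^\alpha,c\in L^\infty_{\rm loc}(M)$.*

For $u\in H^1_{\rm loc}(M)$, the distribution $Pu$ is defined by
$$\langle Pu,\zeta\rangle=\int_M\big(-u_t\zeta_t+du\cdot d\zeta+\zeta\,Lu\big),\qquad \zeta\in C_c^\infty(M).$$
Put
$$\mathcal E=\{u\in H^1_{\rm loc}(M):Pu=0\},\qquad \mathcal W=\{u\in H^1_{\rm loc}(M):Pu\in L^2_{\rm loc}(M)\}.$$
We give $\mathcal W$ the seminorms $\|u\|_{H^1(M_T)}+\|Pu\|_{L^2(M_T)}$, $T>0$. By (H), it contains $C^\infty(M)$. The energy density and the energy are
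$$e(u)=u_t^2+|du|^2+u^2,\qquad E(t,u)=\int_X e(u)(t,\cdot).$$

A Lipschitz function $\varphi:X\to\mathbb R$, or its graph $\Sigma=\{t=\varphi(x)\}$, is *weakly spacelike* if
$$a_\varphi:=1-|d\varphi|^2\ge0\quad\text{a.e.},$$
and *null* if $a_\varphi=0$ a.e. Here and in the next formula, $g$ is evaluated at $(\varphi(x),x)$. The space of data on $\Sigma$ is the Hilbert space
$$\mathcal H_\varphi=H^1(X)\oplus L^2(X,a_\varphi d\nu),\qquad \|(u_0,u_1)\|^2=\int_X\big(u_0^2+|du_0|^2+a_\varphi u_1^2\big).$$
We identify $\Sigma$ with $X$. For smooth $u$ we put $\Gamma_\varphi u=(u|_\Sigma,\,u_t|_\Sigma)\in\mathcal H_\varphi$. Every constant $s$ is weakly spacelike, and $\|\Gamma_su\|^2=E(s,u)$.

**Theorem.** *Assume (H), and let $\varphi$ be weakly spacelike.*

**(a)** *We have $\mathcal W\subset C(\mathbb R;H^1(X))\cap C^1(\mathbb R;L^2(X))$. The map $\Gamma_\varphi$ has a unique continuous extension $\mathcal W\to\mathcal H_\varphi$. Its first component is the usual Sobolev trace, and $\Gamma_su=(u(s),u_t(s))$ for constant $s$.*

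**(b)** *The map $\Gamma_\varphi:\mathcal E\to\mathcal H_\varphi$ is bijective. If $T>\max|\varphi|$ and $|t|\le T$, then*
$$C_T^{-1}E(t,u)\le\|\Gamma_\varphi u\|^2\le C_T\,E(t,u)\qquad(u\in\mathcal E).\tag{1}$$
*The constant $C_T$ depends only on $T$ and on bounds in $M_T$ for $g$, $g^{-1}$, $\partial_tg$ and the coefficients of $L$.*

*In particular, if $\Sigma$ is null, then $u\mapsto u|_\Sigma$ is an isomorphism from $\mathcal E$ onto $H^1(\Sigma)$.*

## 2. Previous work and what is new

Hörmander [3] proved the isomorphism for smooth $g$ and $L$. His method slows down the propagation speed, so that $\Sigma$ becomes spacelike, and then passes to a weak limit. He remarked, without proof, that (H) should be the proper generality.

Nicolas [7] proved the case of constant $\varphi$ under (H) (his Theorem 2, in the arXiv numbering). His main result, Theorem 3, is the null case under the additional assumptions $g\in C^1(M)$ and $b^0,b^\alpha\in C(M)$. His Theorem 4 weakens these to
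$$g\in L^\infty_{\rm loc}(\mathbb R;C^1(X))\cap W^{1,\infty}_{\rm loc}(\mathbb R;C(X)),\qquad b^0,b^\alpha\in L^\infty_{\rm loc}(\mathbb R;C(X)).$$
To my knowledge this is the best previous result on this characteristic problem with rough coefficients, and his is the only published proof.

Bär and Tagne Wafo [1] solved the characteristic problem for smooth coefficients on globally hyperbolic manifolds that need not be spatially compact. They deduce existence from the theory of the Cauchy problem, and uniqueness from a Green formula. Sanchez Sanchez and Vickers [9] treated the spacelike problem for Lipschitz metrics by vanishing viscosity. Joudioux [4] adapted the method of [3, 7] to a cubic equation and clarified some of its steps.

**What is new** is a simpler proof of Nicolas's Theorems 2, 3 and 4 together. It also removes his additional assumptions and allows $\Sigma$ to be partly null and partly spacelike, so it proves Hörmander's remark in full.

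The simplification comes from never changing the operator. Nicolas approximates a solution by solutions of more regular equations. We approximate it by smooth functions, which need not solve any equation. The resulting differences are as follows.

| Step | In [7] | Here |
|---|---|---|
| Existence for the rough operator | Smooth theory, regularized $g$ and $L$, compactness, identification of the data | Riesz representation |
| Estimates on $\Sigma$ | $H^2$ theory for a differentiated system, a second regularization, Duhamel's formula, Sobolev embedding | Energy inequality for smooth functions, and density |
| Continuity in time | Intermediate derivatives, weak continuity, continuity of the energy | The same density argument |
| Surjectivity | Hörmander's theorem for slowed down smooth equations, compactness again | Correction of functions affine in $t$ |

No existence or regularity theorem for differential equations is used, not even for smooth coefficients, and there is no compactness argument in function spaces.

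The individual tools are classical, and we prove them in the form needed. Lemma 1 is Friedrichs' mollifier argument [2]; a version of its commutator bound is used in [7] for uniqueness in the Cauchy problem. The boundary term in Lemma 2 is Hörmander's [3]. Lemma 3 uses Lions' variant of the Lax–Milgram argument [6], with a time primitive as test function, as in Ladyzhenskaya [5]. Extending the data and cutting the resulting source along $\Sigma$ is a known device for smooth coefficients; compare Rendall [8] and [1].

## 3. Proof

### 3.1. Smooth approximation

**Lemma 1.** *$C^\infty(M)$ is dense in $\mathcal W$.*

*Proof.* Let $u\in\mathcal W$. For $\chi\in C_c^\infty(M)$, the commutator $[P,\chi]$ is a first order operator with bounded coefficients, so $\chi u\in\mathcal W$. Each seminorm involves only a compact subset of $M$. By a partition of unity we may therefore assume that $u$ has compact support in $\mathbb R\times U$, where $U$ is a coordinate patch.

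Near this support, write $P=Q+L'$ with $Q=\partial_t^2-\partial_\alpha g^{\alpha\beta}\partial_\beta$. Here $L'$ is of first order with bounded coefficients. Multiplying by a cutoff, we may regard the $g^{\alpha\beta}$ as bounded Lipschitz functions on $\mathbb R^{n+1}$. Note that $Qu\in L^2$.

Let $J_\varepsilon h=\rho_\varepsilon*h$ be a standard compactly supported mollifier on $\mathbb R^{n+1}$. Then $J_\varepsilon u\to u$ in $H^1$, and $L'J_\varepsilon u\to L'u$ and $J_\varepsilon Qu\to Qu$ in $L^2$. It remains to show that $J_\varepsilon Qu-QJ_\varepsilon u\to0$ in $L^2$. This difference is a sum of terms
$$R_\varepsilon h=\partial_\alpha\big(GJ_\varepsilon h-J_\varepsilon(Gh)\big),\qquad G=g^{\alpha\beta},\quad h=\partial_\beta u\in L^2 .$$
For any $h\in L^2$,
$$R_\varepsilon h(y)=\partial_\alpha G(y)\,J_\varepsilon h(y)+\int\big(G(y)-G(y-z)\big)\,h(y-z)\,\partial_\alpha\rho_\varepsilon(z)\,dz .$$
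The function $G$ is Lipschitz, and $\int|z|\,|\partial_\alpha\rho_\varepsilon(z)|\,dz$ is independent of $\varepsilon$. By Young's inequality, the $R_\varepsilon$ are uniformly bounded on $L^2$. If $h\in C_c^\infty$, then $GJ_\varepsilon h$ and $J_\varepsilon(Gh)$ both tend to $Gh$ in $H^1$, so $R_\varepsilon h\to0$ in $L^2$. By density this holds for every $h\in L^2$. ∎

### 3.2. The energy inequality

For smooth $u$, the product rule gives, almost everywhere,
$$\partial_te(u)-\operatorname{div}(2u_t\nabla u)=2u_tPu+r,\tag{2}$$
where
$$r=(\partial_tg^{\alpha\beta})\,\partial_\alpha u\,\partial_\beta u+2uu_t-2u_tLu .$$
By (H) there is a nondecreasing function $K\ge0$, independent of $u$, such that $|r|\le K(|t|)\,e(u)$ a.e. We may take $K(T)$ to depend only on the bounds listed in the Theorem.

A *weight* on an interval is a smooth function $w(t)>0$ satisfying
$$w'(t)\le-\big(1+K(|t|)\big)\,w(t)$$
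there. For example, $\exp(-(1+K(T))t)$ is a weight on $[-T,T]$. There are also weights on all of $\mathbb R$: take $\exp(-\int_0^t\lambda)$ with any smooth $\lambda(t)\ge1+K(|t|)$.

Given a weight, and writing $(u_0,u_1)=\Gamma_\varphi u$, put
$$F_\varphi(u)=\int_Xw(\varphi)\,\big(u_0^2+|du_0|^2+a_\varphi u_1^2\big)\ \ge0 .$$

**Lemma 2.** *Let $\varphi\le\psi$ be weakly spacelike, let $\Omega=\{\varphi(x)<t<\psi(x)\}$, and let $w$ be a weight on $[\min\varphi,\max\psi]$. For $u\in C^\infty(M)$,*
$$F_\psi(u)+\int_\Omega w\,e(u)\le F_\varphi(u)+2\int_\Omega w\,u_t\,Pu .\tag{3}$$

*Proof.* Put $A=w\,e(u)$ and $Y=2wu_t\nabla u$. By (2) and the definition of a weight,
$$\partial_tA-\operatorname{div}Y\le2wu_tPu-w\,e(u).$$
Both $A$ and $Y$ are Lipschitz, so the divergence theorem gives
$$\int_\Omega(\partial_tA-\operatorname{div}Y)=\int_X\big(A+d\psi(Y)\big)\big|_{t=\psi}-\int_X\big(A+d\varphi(Y)\big)\big|_{t=\varphi}.$$
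(The two graphs may touch. For smooth $A,Y$ the formula follows by expanding $\int_X\operatorname{div}\int_\varphi^\psi Y\,dt=0$. For Lipschitz $A,Y$, approximate uniformly and in $W^{1,1}$.)

On $t=\varphi$, completing the square gives
$$A+d\varphi(Y)=w\,\big(u^2+|du+u_t\,d\varphi|^2+a_\varphi u_t^2\big).$$
Since $du+u_t\,d\varphi$ is the differential of $x\mapsto u(\varphi(x),x)$, the integral of this expression is $F_\varphi(u)$. The same holds for $\psi$. ∎

### 3.3. Proof of (a) and of (1)

Let $u$ be smooth, and let $\varphi,\psi$ be any two weakly spacelike functions with values in $[-T,T]$. Apply (3) to the pair $-T\le\psi$ with $w=\exp(-(1+K(T))t)$, and use $2u_tPu\le e(u)+(Pu)^2$. With $\kappa=\exp(2T(1+K(T)))$ we obtain
$$\|\Gamma_\psi u\|^2\le\kappa\,\big(E(-T,u)+\|Pu\|^2_{L^2(M_T)}\big).$$
The hypotheses and the function $K$ are unchanged by the reversal $t\mapsto-t$. Applying (3) in the same way with time reversed, we get
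$$E(-T,u)\le\kappa\,\big(\|\Gamma_\varphi u\|^2+\|Pu\|^2_{L^2(M_T)}\big).$$
Hence, with $C_T=2\kappa^2$,
$$\|\Gamma_\psi u\|^2\le C_T\big(\|\Gamma_\varphi u\|^2+\|Pu\|^2_{L^2(M_T)}\big).\tag{4}$$
Taking $\varphi=s$ constant and averaging over $s\in[-T,T]$ gives
$$\|\Gamma_\psi u\|^2\le C_T\int_{M_T}\Big(\frac{e(u)}{2T}+(Pu)^2\Big).\tag{5}$$

By (5) and Lemma 1, each $\Gamma_\psi$ has a unique continuous extension to $\mathcal W$. Its first component is the Sobolev trace, since both are continuous maps $\mathcal W\to L^2(X)$ and they agree on smooth functions.

Let $u_k$ be smooth, with $u_k\to u$ in $\mathcal W$. By (5) with constant $\psi$, the sequence $(u_k,\partial_tu_k)$ is Cauchy in $C([-T,T];H^1(X)\oplus L^2(X))$ for every $T$. So $u\in C(\mathbb R;H^1(X))\cap C^1(\mathbb R;L^2(X))$ and $\Gamma_su=(u(s),u_t(s))$. This proves (a).

Every term of (3) and (4) is now continuous on $\mathcal W$. Therefore **(3) and (4) hold for all $u\in\mathcal W$.** For $u\in\mathcal E$, inequality (4) with one of the two graphs constant gives both halves of (1).

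### 3.4. Solving with zero data

**Lemma 3.** *Let $\varphi$ be weakly spacelike. Suppose that $f\in L^2(M)$ has compact support and vanishes on $\{t<\varphi\}$ or on $\{t>\varphi\}$. Then there is $u\in\mathcal W$ with $Pu=f$ and $\Gamma_\varphi u=0$.*

*Proof.* By time reversal we may assume that $f=0$ on $\{t<\varphi\}$. Fix a weight $w$ on $\mathbb R$, and let $V$ be the Hilbert space of all $u\in H^1_{\rm loc}(M)$ with
$$\|u\|_V^2=\int_Mw\,e(u)<\infty .$$
For $\zeta\in C_c^\infty(M)$, the functional $u\mapsto\langle Pu,\zeta\rangle$ is continuous on $V$. So there is a linear map $S:C_c^\infty(M)\to V$ with
$$\langle Pu,\zeta\rangle=(u,S\zeta)_V\qquad(u\in V).$$

Given $\zeta$, put
$$v(t,x)=\int_{-\infty}^t\frac{\zeta(\tau,x)}{w(\tau)}\,d\tau .$$
Then $v$ is smooth, it vanishes for all sufficiently negative $t$, and $wv_t=\zeta$. Apply (3) to $v$ between $t=-R$ and $t=R$, and let $R\to\infty$. This gives $\|v\|_V^2\le2\int_M\zeta\,Pv<\infty$. Thus $v\in V$ and $\|v\|_V^2\le2(v,S\zeta)_V$, so $\|v\|_V\le2\|S\zeta\|_V$. Consequently
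$$\Big|\int_Mf\zeta\Big|=\Big|\int_Mwfv_t\Big|\le2\,\|w^{1/2}f\|_{L^2(M)}\,\|S\zeta\|_V .$$
Hence $S\zeta\mapsto\int_Mf\zeta$ is a well defined bounded linear functional on the range of $S$. The Riesz theorem, applied in the closure of that range, gives $u\in V$ with $(u,S\zeta)_V=\int_Mf\zeta$ for all $\zeta$. This says that $Pu=f$. In particular $u\in\mathcal W$.

Since $Pu=0$ on $\{t<\varphi\}$, inequality (3) gives
$$F_\varphi(u)\le w(s)E(s,u)\qquad\text{for every }s\le\min\varphi .$$
The right side is integrable over this half-line, because $u\in V$. Hence $F_\varphi(u)=0$, that is, $\Gamma_\varphi u=0$. ∎

### 3.5. End of the proof of (b)

By (1), the map $\Gamma_\varphi:\mathcal E\to\mathcal H_\varphi$ is injective.

*Its range is closed.* Suppose that $u_k\in\mathcal E$ and that $\Gamma_\varphi u_k$ converges. By (1), the $u_k$ converge in $H^1_{\rm loc}(M)$ to some $u$. Then $Pu=0$, so $u_k\to u$ in $\mathcal W$ and $\Gamma_\varphi u_k\to\Gamma_\varphi u$.

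*Its range is dense.* Let $p,q\in C^\infty(X)$, and put
$$z(t,x)=\chi(t)\,\big(p(x)+t\,q(x)\big),$$
where $\chi\in C_c^\infty(\mathbb R)$ equals $1$ near the range of $\varphi$. The function $Pz$ is bounded and has compact support. Lemma 3 gives $u_\pm\in\mathcal W$ with
$$Pu_+=\mathbf 1_{\{t>\varphi\}}Pz,\qquad Pu_-=\mathbf 1_{\{t<\varphi\}}Pz,\qquad\Gamma_\varphi u_\pm=0 .$$
Then $u=z-u_+-u_-$ belongs to $\mathcal E$, and
$$\Gamma_\varphi u=\Gamma_\varphi z=(p+\varphi q,\ q).$$
These pairs are dense in $\mathcal H_\varphi$. Indeed, given $(u_0,u_1)$, first choose $q$ close to $u_1$ in $L^2(X,a_\varphi d\nu)$. Since $\varphi$ is Lipschitz, $u_0-\varphi q$ lies in $H^1(X)$, and we can then choose $p$ close to it in $H^1(X)$.

So $\Gamma_\varphi$ is onto. If $\Sigma$ is null, then $L^2(X,a_\varphi d\nu)=\{0\}$ and $\mathcal H_\varphi=H^1(\Sigma)$. The Theorem is proved. ∎

## 4. Relation to the earlier statements

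**Nicolas's theorems.** Our hypothesis (H) is his (H1). He considers solutions in $L^\infty_{\rm loc}(\mathbb R;H^1(X))\cap C^1(\mathbb R;L^2(X))$. This space is contained in $H^1_{\rm loc}(M)$, so by (a) his solution space is exactly $\mathcal E$. The null case of our Theorem gives his Theorems 3 and 4, without their additional assumptions. The case of constant $\varphi$ gives his Theorem 2. Its estimate
$$E(t,u)\le\exp\big((1+K(T))|t-s|\big)\,E(s,u)\qquad(u\in\mathcal E,\ \ |s|,|t|\le T)$$
follows from (3) for two constant graphs, with time reversed if $t<s$.

**Hörmander's trace map.** For smooth coefficients, his map is the continuous extension to $\mathcal E$ of $u\mapsto(u|_\Sigma,u_t|_\Sigma)$ from smooth solutions. By (1) it coincides with $\Gamma_\varphi$. His isomorphism theorem is therefore also a special case of ours.

**Systems.** Nicolas notes that his results extend to unknowns with several components. The same is true here. Let $u$ be a section of the pull-back to $M$ of a smooth Euclidean or Hermitian bundle over $X$, and let the coefficients of $L$ be endomorphisms. Read $d$ as a fixed smooth metric connection on that bundle, which commutes with $\partial_t$. Read products of sections as real inner products, and use local trivializations in Lemma 1. The proof is otherwise unchanged.
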